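\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof of the $\widetilde{O}(n^3)$-time FPRAS for the Permanent}
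\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Guo, Vigoda, and Yang (2026) proved that the permanent of an $n\times n$ $0/1$ matrix has an FPRAS with running time $O(n^3\eps^{-2}\log^6(n/\eps))$.
We give a short, self-contained proof of their theorem, which also saves two logarithmic factors and covers nonnegative matrices.

The algorithm works with all matchings of the input graph and adjusts one weight per vertex until perfect matchings are likely.
It uses a single Markov chain and its transpose.
One Bochner inequality for this chain gives both the variance bound needed to learn the weights and the independence of successive samples.
The proof needs no multicommodity flows, no hyperbolic polynomials, and no cooling of nonedges.
\end{abstract}

\section{Introduction}

The permanent of an $n\times n$ matrix $A$ is
\[
  \per(A):=\sum_{\sigma\in S_n}\prod_{u=1}^n A_{u,\sigma(u)}.
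\]
When the entries are zeros and ones, it counts the perfect matchings of the bipartite graph that joins row $u$ to column $v$ whenever $A_{uv}=1$.

Exact evaluation is \#$\mathsf P$-complete by a theorem of Valiant~\cite{Val79}.
A \emph{fully polynomial randomized approximation scheme} (FPRAS) was found by Jerrum, Sinclair, and Vigoda~\cite{JSV04}.
The running time was lowered to $\widetilde O(n^7)$ by Bez\'akov\'a, \v{S}tefankovi\v{c}, Vazirani, and Vigoda~\cite{BSVV08}, to $\widetilde O(n^6)$ by Chen, Vigoda, and Yang~\cite{CVY26}, and to $O(n^3\eps^{-2}\log^6(n/\eps))$ by Chen, Guo, Vigoda, and Yang~\cite[Theorem~1]{CGVY26}.

We give a simpler proof of this last result, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Given an $n\times n$ $0/1$ matrix $A$ and $\eps\in(0,1)$, a randomized algorithm can compute, in time
\[
  O\bigl(n^3\eps^{-2}\log^4(n/\eps)\bigr),
\]
a number $\widehat p\geq0$ satisfying
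\[
  \Prob\bigl[(1-\eps)\per(A)\leq\widehat p\leq(1+\eps)\per(A)\bigr]\geq\frac34.
\]
\end{theorem}

The extension to nonnegative entries in~\cite{CGVY26} follows as well.

\begin{corollary}\label{cor:weighted}
Theorem~\ref{thm:main} holds for every nonnegative matrix $A$, with a bound on the number of operations that does not depend on the entries.
\end{corollary}

Time is measured in the unit-cost model, as in~\cite{CGVY26}: an arithmetic operation, a comparison, or a draw of a uniform number in $[0,1]$ takes one step.
The bounds hold on every execution.
For $0/1$ inputs, Section~\ref{sec:bits} shows that $O(n^3\eps^{-2}\log^6(n/\eps))$ bit operations suffice.

\subsection*{High-level ideas}

The algorithm of~\cite{CGVY26} gradually cools the nonedges of the input graph and runs two chains at each temperature.
One learns hole weights and is analyzed by energy-weighted multicommodity flows.
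The other produces warm starts through a second annealing schedule, on assignments that may violate the matching constraint.
Its analysis combines a Bochner identity with real-rootedness and an inequality for hyperbolic polynomials.
Among these tools, our proof needs only a Bochner computation.

\paragraph{Scaling instead of cooling.}
Give each vertex $w$ a weight $x_w>0$, and weight every matching by the product of $x_w$ over its \emph{holes}, that is, its unmatched vertices.
The total weight $Z(x)$ is at least $\per(A)$, and the derivative of $\log Z$ with respect to $\log x_w$ is the probability $h_w$ that $w$ is a hole.
Phase~1 repeatedly raises $x_w$ where $h_w$ is below a threshold of order $1/n$ and lowers it elsewhere.
Each round decreases $\log Z$ by a constant, so perfect matchings become likely within $O(n\log n)$ rounds.
Phase~2 then raises all weights together until the empty matching is likely, and estimates the change in $Z$ by a telescoping product.

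\paragraph{One invariant controls the cost.}
Both phases keep $h_w=\Omega(1/n)$ at every vertex.
Our chain has spectral gap at least $1$ for all weights, and the invariant implies that it makes $O(n^2)$ moves per unit time.
The total cost is therefore
\[
  \Bigl(\,\underbrace{\widetilde O(n)}_{\text{Phase 1 samples}}
  +\underbrace{\widetilde O(n\eps^{-2})}_{\text{Phase 2 samples}}\,\Bigr)
  \cdot\underbrace{\widetilde O(n^2)}_{\text{cost per sample}}
  =\widetilde O(n^3\eps^{-2}).
\]

\paragraph{Two uses of one Bochner inequality.}
This plan faces two difficulties.
First, probabilities as small as $1/n$ must be estimated from trajectories of constant duration.
We get the necessary variance bound by applying the spectral gap to the graph with one pendant edge added.
This takes the place of the flow analysis.
Second, the weights are computed from the trajectory, so the current state need not be a warm start once we condition on them.
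Induction on the Bochner inequality shows that at most $n^{3k}$ eigenvalues lie below $k+1$.
Hence the chain forgets a typical initial state, in total variation, within time $O(\log n)$.
This takes the place of the separate warm-start sampler.

\paragraph{Earlier work.}
Learning weights from hole frequencies goes back to~\cite{JSV04}.
From~\cite{CGVY26} we take the use of relative variance bounds for these frequencies, the whole-product estimator (which they credit to earlier work), and the idea of proving a unit gap for a suitably accelerated chain by a Bochner identity.
The discrete Bochner method, including the four-corner symmetrization used below, is due to Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP06}.
The moves of our chain are those of Jerrum and Sinclair~\cite{JS89}, at different rates.
The recursion and correlation inequalities in Lemma~\ref{lem:holes} are classical~\cite{HL72}.

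Closest to our Phase~1 is the deterministic $e^{o(n)}$-approximation of Kudria, Luo, and Majid~\cite{KLM26}; see also Dong and Jain~\cite{DJ26}.
The algorithm of~\cite{KLM26} minimizes an upper bound on the permanent given by a sum over all matchings.
Its analysis relates weighted degrees to hole probabilities through the same correlation inequality that we use.
For matchings at a fixed activity, Miao and Yin~\cite{MY26} learn hole probabilities to tune the Jerrum--Sinclair chain.
They also prove a relative variance bound for hole frequencies and a low-degree approximation bound that controls higher eigenvalues, with constants depending on the activity.
For diffusions, bounds on higher eigenvalues under convexity assumptions appear in~\cite{Mil18,BJ21}.
Finally, the recent approximation schemes for perfect matchings in general graphs~\cite{OAI26,LM26} and for common bases of two matroids~\cite{CL26} include the permanent, but aim at polynomial time rather than a cubic bound.
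The proof of Theorem~\ref{thm:main} does not rely on a result from any of these papers.

\paragraph{Organization.}
Section~\ref{sec:prelim} records two standard spectral estimates.
Section~\ref{sec:framework} defines the chain, states three lemmas about it, and analyzes both phases assuming exact samples.
Section~\ref{sec:chain-proofs} proves the three lemmas.
Section~\ref{sec:guarantees} removes the assumption and completes the proofs.

\section{Markov chain preliminaries}\label{sec:prelim}

Consider irreducible transition rates $r(M,M')$ on a finite set, reversible with respect to a distribution $\pi$.
Their Laplacian is
\[
  (\Lap f)(M):=\sum_{M'}r(M,M')\bigl(f(M)-f(M')\bigr).
\]
Let $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$ be its eigenvalues, with eigenfunctions $\psi_j$ orthonormal for $\langle f,g\rangle_\pi:=\E_\pi[fg]$.
Suppose that the total rate out of every state is at most $D/2$, where $D$ is an integer.
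Then $P:=I-\Lap/D$ is a lazy transition matrix with eigenvalues $1-\mu_j/D\in[0,1]$.
We think of $D$ steps of $P$ as one unit of time, and $T$ always denotes a positive integer.

Call a distribution $\nu$ \emph{warm} for $\pi$ if $\sum_M\nu(M)^2/\pi(M)\leq e^4$.
In that case $\E_\nu[f]\leq e^2\E_\pi[f^2]^{1/2}$ for every $f$, by Cauchy--Schwarz.
Moreover, $\nu P^t$ is warm for all $t$, because $P$ is a contraction on $L^2(\pi)$.

Bounding total variation by the $L^2(\pi)$ distance of densities gives
$4\|P^{DT}(M,\cdot)-\pi\|_{\TV}^2\leq\sum_{j\geq1}e^{-2T\mu_j}\psi_j(M)^2$.
Hence, for warm $\nu$,
\begin{equation}\label{eq:trace}
  \sum_M\nu(M)\,\|P^{DT}(M,\cdot)-\pi\|_{\TV}
  \leq\frac{e^2}{2}\Bigl(\sum_{j\geq1}e^{-2T\mu_j}\Bigr)^{1/2}.
\end{equation}
Next let $(X_t)$ be a stationary trajectory of $P$, and let $\E_\pi[g]=0$.
The covariances $\langle g,P^tg\rangle_\pi$ are nonnegative, so
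\begin{equation}\label{eq:variance}
  \Var\Bigl[\frac1{DT}\sum_{t=0}^{DT-1}g(X_t)\Bigr]
  \leq\frac{2}{DT}\sum_{t\geq0}\langle g,P^tg\rangle_\pi
  =\frac2T\,\langle g,\Lap^{-1}g\rangle_\pi,
\end{equation}
where the inverse is taken on functions of mean zero.

\section{\texorpdfstring{$\widetilde O(n^3)$}{Cubic}-time algorithm: Two phases of vertex scaling}\label{sec:framework}

The case $n=1$ is trivial, and augmenting paths decide in $O(n^3)$ time whether $\per(A)=0$.
From now on we assume only that
\begin{equation}\label{eq:assumption}
  n\geq2,\qquad A\in[0,1]^{n\times n},\qquad \per(A)\geq1.
\end{equation}
Let $G$ be the bipartite graph on the rows $V_1$ and the columns $V_2$ whose edges are the pairs $uv$ with $A_{uv}>0$.
Let $\Omega$ be the set of all matchings of $G$, let $\PM\subseteq\Omega$ be the set of perfect matchings, and let $U(M)$ be the set of holes of $M$.

\subsection{Vertex weights and hole probabilities}

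For positive weights $x=(x_w)_{w\in V_1\cup V_2}$, define
\[
  Z(x):=\sum_{M\in\Omega}\ \prod_{uv\in M}A_{uv}\prod_{w\in U(M)}x_w,
\]
and let $\pi_x$ be the distribution on $\Omega$ proportional to the summands.
Equivalently, $\pi_x(M)$ is proportional to $\lambda(M):=\prod_{uv\in M}\lambda_{uv}$, with \emph{activities} $\lambda_{uv}:=A_{uv}/(x_ux_v)$.
Write $\one_w$ for the indicator that $w$ is a hole, and put
\[
  h_w(x):=\E_{\pi_x}[\one_w]=\frac{\partial\log Z}{\partial\log x_w},
  \qquad H(x):=\sum_wh_w(x).
\]
An imperfect matching has at least two holes, and an edge $uv$ is present with probability $\lambda_{uv}\E_{\pi_x}[\one_u\one_v]\leq\lambda_{uv}$.
Therefore
\begin{equation}\label{eq:ends}
  \frac{\per(A)}{Z(x)}=\pi_x(\PM)\geq1-\frac{H(x)}2,
  \qquad
  \frac{\prod_wx_w}{Z(x)}=\pi_x(\emptyset)\geq1-\sum_{uv}\lambda_{uv}.
\end{equation}

\begin{lemma}\label{lem:holes}
Let $x$ and $x'$ be positive weights.
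\begin{enumerate}[label=(\roman*)]
\item If $1/\kappa\leq x'_z/x_z\leq\kappa$ for every vertex $z$, then for every vertex $w$,
\[
  \frac1\kappa\cdot\frac{x'_w}{x_w}\leq\frac{h_w(x')}{h_w(x)}\leq\kappa\cdot\frac{x'_w}{x_w}.
\]
\item For $w\neq z$, the covariance of $\one_w$ and $\one_z$ under $\pi_x$ is nonpositive if $w$ and $z$ lie on the same side of $G$, and nonnegative otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For an induced subgraph $F$, define $Z_F$ in the same way as $Z$.
For a vertex $w$ of $F$ put $R_{F,w}:=Z_{F-w}/Z_F$, so that $h_w=x_wR_{G,w}$.
Splitting $Z_F$ according to the partner of $w$ gives
\[
  R_{F,w}=\Bigl(x_w+\sum_{z}A_{wz}R_{F-w,z}\Bigr)^{-1},
\]
where $z$ ranges over the neighbors of $w$ in $F$ and $A_{wz}$ is the entry on the edge $wz$.
Two facts follow by induction on the number of vertices of $F$.
First, replacing $x$ by $x'$ multiplies $R_{F,w}$ by a factor in $[1/\kappa,\kappa]$, which proves~(i).
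Second, $R_{F,w}$ is nonincreasing in each weight on the side of $w$ and nondecreasing in each weight on the other side.
This proves~(ii), since the covariance equals $\partial h_w/\partial\log x_z$.
\end{proof}

\begin{definition}
Put $\alpha:=1/(1000n)$.
The weights $x$ are \emph{admissible} if $h_w(x)\geq\alpha$ for every vertex $w$.
The weights $x'$ are a \emph{short step} from $x$ if there is $\kappa\in[1,5/4]$ such that $(\kappa-1)H(x)\leq1$ and $1/\kappa\leq x'_w/x_w\leq\kappa$ for every $w$.
\end{definition}

The algorithm starts from the weights $x^\circ_w:=2n$.
By~\eqref{eq:ends} we have $\pi_{x^\circ}(\emptyset)\geq3/4$.
Thus $x^\circ$ is admissible, $Z(x^\circ)\leq\frac43(2n)^{2n}$, and the point mass at $\emptyset$ is warm for $\pi_{x^\circ}$.

\begin{lemma}\label{lem:admissible}
If $x$ is admissible, then the weighted degree $\Lambda_u:=\sum_v\lambda_{uv}$ of every row $u$ satisfies
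\begin{equation}\label{eq:degree}
  h_u\Lambda_u\leq\alpha^{-1},\qquad\Lambda_u\leq\alpha^{-2}.
\end{equation}
If $x'$ is a short step from $x$, then $\pi_x$ is warm for $\pi_{x'}$.
\end{lemma}

\begin{proof}
Both bounds in~\eqref{eq:degree} follow from Lemma~\ref{lem:holes}(ii), since
\[
  \alpha h_u\Lambda_u\leq\sum_v\lambda_{uv}h_uh_v
  \leq\sum_v\lambda_{uv}\E_{\pi_x}[\one_u\one_v]
  =\Prob[u\text{ is matched}]\leq1.
\]
For the second claim, put $x''_w:=x_w^2/x'_w$.
Then $\sum_M\pi_x(M)^2/\pi_{x'}(M)=Z(x')Z(x'')/Z(x)^2$.
Along the segment from $\log x$ to $\log x'$, or to $\log x''$, Lemma~\ref{lem:holes}(i) gives $H\leq\kappa^2H(x)\leq2H(x)$.
So $\log Z$ changes by at most $2H(x)\log\kappa\leq2$ along each segment.
\end{proof}

\subsection{The row chain}\label{sec:chain}

The \emph{row chain} on $\Omega$ has two kinds of moves.
\begin{enumerate}
\item Each matched row drops its edge at rate $1$.
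\item Each unmatched row $u$ takes each neighboring column $v$ at rate $\lambda_{uv}$.
The former partner of $v$, if there is one, becomes unmatched.
\end{enumerate}
Every move changes the partner of a single column, at a rate equal to the activity of its new edge, or $1$ if it has none.
Hence the chain is reversible with respect to $\pi_x$.
It is irreducible because every matching can reach $\emptyset$.
For admissible $x$, the total rate out of $M$ is
\[
  q(M):=|M|+\sum_{u\in V_1}\Lambda_u\one_u(M)\leq n+n\alpha^{-2}<D/3,
  \qquad\text{where } D:=4n\alpha^{-2}.
\]
A \emph{step} of the row chain means a step of $P_x:=I-\Lap/D$.
Exchanging rows and columns gives the \emph{column chain}, which also has stationary distribution $\pi_x$ and satisfies the transposed version of every statement below.

We need three properties of the row chain, all proved in Section~\ref{sec:chain-proofs}.
In each of them, $x$ is admissible.

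\begin{lemma}\label{lem:forget}
If $\nu$ is warm for $\pi_x$, then
\[
  \sum_M\nu(M)\,\|P_x^{DT}(M,\cdot)-\pi_x\|_{\TV}\leq6n^{3/2}e^{-T}.
\]
\end{lemma}

The average over $M$ is outside the norm.
So the endpoint is not only close to $\pi_x$ in distribution, but also nearly independent of the starting point.

\begin{lemma}\label{lem:occupation}
For a stationary trajectory $(X_t)$ of $P_x$ and every row $u$,
\[
  \Var\Bigl[\frac1{DT}\sum_{t=0}^{DT-1}\one_u(X_t)\Bigr]\leq\frac{2}{T}\,h_u(x)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:simulation}
From a warm initial distribution, $DT$ steps of $P_x$ can be simulated in expected time $O(n^2T\log(nT))$.
This includes counting, for every row, the steps at which it is a hole.
\end{lemma}

In the rest of this section we assume that the algorithm may \emph{request} an exact sample from $\pi_x$, drawn with fresh randomness.
Section~\ref{sec:main-proof} implements these requests.

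\subsection{Phase 1: learning vertex weights}\label{sec:phase-one}

Start with $x=x^\circ$ and repeat the following \emph{round}, where $R=O(\log n)$ is an odd integer chosen below.
\begin{enumerate}
\item Request $R$ samples from $\pi_x$.
From each, run the row chain for $32D$ steps and record the fraction of steps at which each row is a hole.
From the same samples, do the same for the columns using the column chain.
Let $\widehat h_w$ be the median of the $R$ fractions recorded for $w$, and put $\widehat H:=\sum_w\widehat h_w$.
\item If $\widehat H\leq1/2$, stop and output $x$.
\item Otherwise put $\kappa:=1+1/(8\widehat H)$.
Call $w$ \emph{light} if $\widehat h_w\leq4\alpha$ and \emph{heavy} if not, and replace $x$ by
\[
  x'_w:=\begin{cases}\kappa x_w,&w\text{ light},\\ x_w/\kappa,&w\text{ heavy}.\end{cases}
\]
\end{enumerate}
The round is \emph{accurate} if $h_w(x)/2\leq\widehat h_w\leq2h_w(x)$ for every $w$.

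\begin{lemma}\label{lem:descent}
Consider an accurate round with admissible weights $x$.
If it stops, then $Z(x)\leq2\per(A)$.
Otherwise $x'$ is admissible, it is a short step from $x$, and $\log Z(x')\leq\log Z(x)-1/128$.
\end{lemma}

\begin{proof}
If the round stops, then $H(x)\leq2\widehat H\leq1$, and~\eqref{eq:ends} applies.
Otherwise $\widehat H>1/2$, so $\kappa<5/4$ and $(\kappa-1)H(x)\leq1/4$.
The step is therefore short.

For $t\in[0,1]$, let $x(t)$ have coordinates $x_w^{1-t}(x'_w)^t$.
Since $\kappa^2<2$, Lemma~\ref{lem:holes}(i) and accuracy give
\[
  \widehat h_w/4\leq h_w(x(t))\leq4\widehat h_w.
\]
In particular, $h_w(x')>\alpha$ for heavy $w$.
For light $w$ we have $x'_w/x_w=\kappa$, so Lemma~\ref{lem:holes}(i) gives $h_w(x')\geq h_w(x)\geq\alpha$.
Thus $x'$ is admissible.

Let $\ell$ be the sum of $\widehat h_w$ over the light vertices.
Then $\ell\leq8n\alpha=1/125\leq\widehat H/34$, and
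\begin{align*}
  \frac{d}{dt}\log Z(x(t))
  &=\log\kappa\cdot\Bigl(\sum_{w\text{ light}}h_w(x(t))-\sum_{w\text{ heavy}}h_w(x(t))\Bigr)\\
  &\leq\log\kappa\cdot\Bigl(4\ell-\frac{\widehat H-\ell}{4}\Bigr)
  \leq-\frac{\widehat H\log\kappa}{8}.
\end{align*}
Finally, $\log\kappa\geq(\kappa-1)/2=1/(16\widehat H)$.
\end{proof}

We always have $Z(x)\geq\per(A)\geq1$, while $Z(x^\circ)\leq\frac43(2n)^{2n}$.
So there is an explicit $Q=O(n\log n)$ such that, within $Q$ rounds, Phase~1 either stops or has an inaccurate round.

Suppose all earlier rounds were accurate, so that $x$ is admissible.
By Lemma~\ref{lem:occupation} with $T=32$ and Chebyshev's inequality, each fraction recorded for $w$ is within $h_w/2$ of $h_w$ with probability at least $3/4$.
By Hoeffding's inequality, the current round is inaccurate with probability at most $2ne^{-R/8}$.
We choose $R=O(\log n)$ so that $2nQe^{-R/8}\leq1/20$.
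Then, with probability at least $19/20$, every round is accurate and Phase~1 outputs admissible weights $x$ with $Z(x)\leq2\per(A)$.

\subsection{Phase 2: averaging products across scales}\label{sec:phase-two}

Let $x$ be the output of Phase~1, and put
\[
  \gamma:=1+\frac1{2n},\qquad
  L:=n\Bigl\lceil\log_2\frac{4n}{\alpha^2\eps}\Bigr\rceil,\qquad
  N:=\lceil500\eps^{-2}\rceil.
\]
For $i=0,1,\dots,L$ in turn, request $N$ samples $M_{i,1},\dots,M_{i,N}$ from $\pi_{\gamma^ix}$.
Output the average $\widehat p$ of the $N$ numbers
\[
  Y_j:=\Bigl(\prod_w\gamma^Lx_w\Bigr)\,\one_{\{M_{0,j}\in\PM\}}\prod_{i=1}^L\gamma^{-|U(M_{i,j})|}.
\]

\begin{lemma}\label{lem:product}
Suppose that $x$ is admissible and $Z(x)\leq2\per(A)$.
Then $\gamma^ix$ is admissible and is a short step from $\gamma^{i-1}x$, for $1\leq i\leq L$.
With probability at least $19/20$,
\[
  (1-3\eps/4)\per(A)\leq\widehat p\leq(1+\eps/2)\per(A).
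\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holes}(i), multiplying all weights by $\gamma$ decreases no hole probability.
The steps are short because $\gamma\leq5/4$ and $H\leq2n$.

Write $Z_i:=Z(\gamma^ix)$ for every integer $i$.
Under $\pi_{\gamma^ix}$, the variable $\gamma^{-|U(M)|}$ has mean $Z_{i-1}/Z_i$ and second moment $Z_{i-2}/Z_i$.
Also, $M_{0,j}$ is perfect with probability $\per(A)/Z_0$.
By independence, the first two moments of $Y_j$ both telescope, and
\[
  \E[Y_j]=\pi_{\gamma^Lx}(\emptyset)\per(A),
  \qquad
  \frac{\E[Y_j^2]}{\E[Y_j]^2}=\frac{Z_{-1}}{\per(A)}\cdot\frac{Z_L}{Z_{L-1}}\leq2\gamma^{2n}\leq2e.
\]
Here we used $Z_{-1}\leq Z_0\leq2\per(A)$.
By~\eqref{eq:degree} and $\gamma^{2n}\geq2$, the activities at $\gamma^Lx$ sum to at most $\gamma^{-2L}n\alpha^{-2}\leq\eps/4$.
Hence $1-\eps/4\leq\pi_{\gamma^Lx}(\emptyset)\leq1$ by~\eqref{eq:ends}.
By Chebyshev's inequality, $|\widehat p-\E[Y_1]|>\frac\eps2\E[Y_1]$ has probability at most $8e/(N\eps^2)<1/20$.
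\end{proof}

\section{Proofs of the bounds for the row chain}\label{sec:chain-proofs}

In the first two subsections we let the graph vary.
For any finite bipartite graph $G$ with positive edge activities, let $\Omega_G$ be its set of matchings and $\Lap_G$ the Laplacian of its row chain.
We use the unnormalized inner product $\langle f,g\rangle_G:=\sum_{M\in\Omega_G}\lambda(M)f(M)g(M)$ and its norm $\|\cdot\|_G$.

\subsection{A Bochner inequality}

An \emph{option} of a column $v$ is either a neighbor of $v$ or the symbol $*$, which stands for being unmatched.
Set $\lambda_{*v}:=1$.
We write $K+av$ for the matching $K$ with the edge $av$ added, and interpret this as $K$ when $a=*$.

A \emph{switch} $\tau=(v,\{a,b\})$ consists of a column and two distinct options of it.
Let $G_\tau$ be obtained from $G$ by deleting $v$ and the rows among $a,b$.
Fix an order of $a,b$, and define
\[
  c_\tau:=\lambda_{av}\lambda_{bv},
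  \qquad
  (\nabla_\tau f)(K):=f(K+av)-f(K+bv)\quad(K\in\Omega_{G_\tau}).
\]
Each pair of matchings joined by a move has the form $\{K+av,K+bv\}$ for a unique switch $\tau$ and a unique $K\in\Omega_{G_\tau}$.
In either direction, the weight of the matching times the rate of the move is $c_\tau\lambda(K)$.
Therefore
\begin{equation}\label{eq:dirichlet}
  \langle f,\Lap_Gf\rangle_G=\sum_\tau c_\tau\|\nabla_\tau f\|_{G_\tau}^2.
\end{equation}

\begin{proposition}\label{prop:bochner}
Every $f:\Omega_G\to\mathbb R$ satisfies
\[
  \|\Lap_Gf\|_G^2\geq\sum_\tau c_\tau\Bigl(\|\nabla_\tau f\|_{G_\tau}^2
  +\langle\nabla_\tau f,\Lap_{G_\tau}\nabla_\tau f\rangle_{G_\tau}\Bigr).
\]
\end{proposition}

\begin{proof}
Say that an option $b$ of $v$ is \emph{free} in $M$ if it is $*$ or an unmatched row.
In that case put $\delta_{bv}(M):=\lambda_{bv}(f(M)-f(M'))$, where $M'$ is obtained from $M$ by changing the option of $v$ to $b$.
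In all other cases put $\delta_{bv}(M):=0$.
Then $\Lap_Gf=\sum_{v,b}\delta_{bv}$.
Expanding the square gives the pointwise identity
\[
  (\Lap_Gf)^2
  =\underbrace{\sum_{v\in V_2}\Bigl[\Bigl(\sum_b\delta_{bv}\Bigr)^2-\sum_{u\in V_1}\delta_{uv}^2\Bigr]}_{S_1}
  +\underbrace{\sum_{(b,v),(b',v')}\delta_{bv}\delta_{b'v'}}_{S_2}
  +\sum_{u\in V_1}\Bigl(\sum_v\delta_{uv}\Bigr)^2,
\]
where $S_2$ runs over the ordered pairs in which $v\neq v'$ and $b,b'$ are not the same row (they may both be $*$).
We discard the last term, which is nonnegative, and sum $S_1$ and $S_2$ against $\lambda(M)$.

\emph{1. Terms involving one column.}
Fix $v$ and $K\in\Omega_{G-v}$, and let $a,b$ range over the options of $v$ that are free in $K$.
Abbreviate $f_a:=f(K+av)$, $\lambda_a:=\lambda_{av}$, and $W:=\sum_a\lambda_a$.
Let $\lambda'_a:=\lambda_a$ for rows $a$, and let $\lambda'_*:=0$.
The contribution of $v$ to $S_1$ at the matchings $K+av$ is $\lambda(K)$ times
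\[
  \sum_a\lambda_a\Bigl[\Bigl(\sum_b\lambda_b(f_a-f_b)\Bigr)^2-\sum_b\lambda_b\lambda'_b(f_a-f_b)^2\Bigr]
  =\sum_{\{a,b\}}\lambda_a\lambda_b\,(W-\lambda'_a-\lambda'_b)\,(f_a-f_b)^2.
\]
The sum on the right is over unordered pairs.
Its $W$ term comes from writing the variance of $f_a$ under the probabilities $\lambda_a/W$ as a sum over pairs.
For $a\neq b$ we have $W-\lambda'_a-\lambda'_b\geq\lambda_*=1$.
Summing over $v$ and $K$ gives
\[
  \sum_M\lambda(M)S_1(M)\geq\sum_\tau c_\tau\|\nabla_\tau f\|_{G_\tau}^2.
\]

\emph{2. Terms involving two columns.}
Consider a nonzero term $\delta_{bv}(M)\delta_{b'v'}(M)$ of $S_2$, and write $M=K+av+a'v'$ with $v$ and $v'$ unmatched in $K$.
Then $a\neq b$ and $a'\neq b'$, and the rows among $a,b,a',b'$ are distinct and unmatched in $K$.
In other words, $\tau=(v,\{a,b\})$ is a switch of $G$, $\tau'=(v',\{a',b'\})$ is a switch of $G_\tau$, and $K$ is a matching of $(G_\tau)_{\tau'}$.

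Conversely, each such triple $(\tau,\tau',K)$ corresponds to exactly four terms, one for each choice of the current options of $v$ and $v'$.
Put $f_{ij}:=f(K+iv+jv')$.
Weighted by $\lambda(M)$, the four terms add up to $c_\tau c_{\tau'}\lambda(K)$ times
\begin{align*}
  &(f_{aa'}-f_{ba'})(f_{aa'}-f_{ab'})+(f_{ba'}-f_{aa'})(f_{ba'}-f_{bb'})\\
  &\quad+(f_{ab'}-f_{bb'})(f_{ab'}-f_{aa'})+(f_{bb'}-f_{ab'})(f_{bb'}-f_{ba'})
  =(f_{aa'}-f_{ba'}-f_{ab'}+f_{bb'})^2.
\end{align*}
The right side is $(\nabla_{\tau'}\nabla_\tau f)(K)^2$.
Summing over $K$ and $\tau'$ by means of~\eqref{eq:dirichlet} for the graph $G_\tau$, and then over $\tau$, gives
\[
  \sum_M\lambda(M)S_2(M)=\sum_\tau c_\tau\langle\nabla_\tau f,\Lap_{G_\tau}\nabla_\tau f\rangle_{G_\tau}.\qedhere
\]
\end{proof}

\subsection{The spectral gap and higher eigenvalues}

The first term on the right of Proposition~\ref{prop:bochner} gives a spectral gap.
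The second involves the same chain on smaller graphs, which allows an induction.

\begin{proposition}\label{prop:count}
Let $G$ have at most $n$ vertices on each side, where $n\geq2$.
For every integer $k\geq0$, at most $n^{3k}$ eigenvalues of $\Lap_G$, counted with multiplicity, are smaller than $k+1$.
In particular, the row chain of every bipartite graph has spectral gap at least $1$.
\end{proposition}

\begin{proof}
Let $d_G(k)$ be the number of eigenvalues of $\Lap_G$ smaller than $k$, so that $d_G(0)=0$.
We claim that
\begin{equation}\label{eq:recurrence}
  d_G(k+1)\leq1+\sum_\tau d_{G_\tau}(k).
\end{equation}
By irreducibility, the eigenfunctions with eigenvalue in $(0,k+1)$ span a space of dimension $d_G(k+1)-1$.
Require of a function $f$ in this space that, for every $\tau$, the function $\nabla_\tau f$ be orthogonal to all eigenfunctions of $\Lap_{G_\tau}$ with eigenvalue smaller than $k$.
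These are $\sum_\tau d_{G_\tau}(k)$ linear conditions, so if~\eqref{eq:recurrence} fails, some nonzero $f$ satisfies them.
Proposition~\ref{prop:bochner} and~\eqref{eq:dirichlet} then give
\[
  \|\Lap_Gf\|_G^2\geq(1+k)\sum_\tau c_\tau\|\nabla_\tau f\|_{G_\tau}^2=(k+1)\langle f,\Lap_Gf\rangle_G.
\]
This is impossible, because $\mu^2<(k+1)\mu$ for every $\mu\in(0,k+1)$.
So~\eqref{eq:recurrence} holds.

Taking $k=0$ gives $d_G(1)\leq1$.
There are at most $n\binom{n+1}{2}\leq n^3-1$ switches, so induction on $k$ gives $d_G(k+1)\leq1+(n^3-1)n^{3(k-1)}\leq n^{3k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forget}]
We may assume $n^3e^{-2T}\leq1/2$, since otherwise the claimed bound exceeds one.
Grouping the nonzero eigenvalues into the intervals $[k,k+1)$ gives
\[
  \sum_{j\geq1}e^{-2T\mu_j}\leq\sum_{k\geq1}n^{3k}e^{-2Tk}\leq2n^3e^{-2T}.
\]
Now apply~\eqref{eq:trace} and $e^2/\sqrt2<6$.
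\end{proof}

\subsection{Occupation estimates from a pendant edge}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
Write $\pi:=\pi_x$ and $h:=h_u(x)$.
Let $f:=\Lap_G^{-1}(\one_u-h)$, which has mean zero, and put
\[
  \theta:=\langle\one_u-h,f\rangle_\pi=\langle f,\Lap_Gf\rangle_\pi=\E_\pi[\one_uf].
\]
By~\eqref{eq:variance}, it is enough to prove $\theta\leq h^2$.

Form $G^+$ from $G$ by adding a column $v_0$ adjacent only to $u$, with activity $s>0$.
Let $z:=\langle1,1\rangle_G$.
The matchings of $G^+$ are those of $G$, of total weight $z$, and those containing $uv_0$, of total weight $shz$.
Define $F:=sf$ on the former and $F:=1$ on the latter.
Since $G^+$ has spectral gap at least $1$,
\[
  \langle F,\Lap_{G^+}F\rangle_{G^+}
  \geq\|F\|_{G^+}^2-\frac{\langle F,1\rangle_{G^+}^2}{\langle1,1\rangle_{G^+}}
  \geq z\,(sh-s^2h^2).
\]
We evaluate the left side by~\eqref{eq:dirichlet}.
Moves between matchings of $G$ contribute $zs^2\theta$.
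Moves between matchings containing $uv_0$ contribute nothing.
Moves that add or drop $uv_0$ contribute
\[
  zs\,\E_\pi\bigl[\one_u(1-sf)^2\bigr]=z\bigl(sh-2s^2\theta+s^3\E_\pi[\one_uf^2]\bigr).
\]
Rearranging gives $\theta\leq h^2+s\E_\pi[\one_uf^2]$.
Let $s\to0$.
\end{proof}

\subsection{Fast simulation of the row chain}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
In $O(n^2)$ time, compute the activities and their prefix sums along each row.
Store the current rate of each row $u$, which is $1$ if $u$ is matched and $\Lambda_u$ otherwise, in a balanced binary tree of partial sums.
The root holds $q(M)$.

We skip the idle steps.
At $M$, there are at least $k$ idle steps before the next move with probability $(1-q(M)/D)^k$.
Their number, truncated at $DT$, is found from one uniform draw in $O(\log(DT))$ operations, by repeated squaring and binary search.
To make the move, choose a row $u$ from the tree in proportion to its rate.
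If $u$ is unmatched, choose its new column $v$ with probability $\lambda_{uv}/\Lambda_u$ by binary search.
At most two rows change status, and we update the tree and the hole counters only for those rows, settling the other counters at the end.
Each move thus costs $O(\log(nT))$.

It remains to count the moves.
By Lemma~\ref{lem:holes}(ii) and~\eqref{eq:degree},
\[
  \E_{\pi_x}\Bigl[\Bigl(\sum_{u\in V_1}\Lambda_u\one_u\Bigr)^2\Bigr]
  \leq\sum_u\Lambda_u^2h_u+\Bigl(\sum_u\Lambda_uh_u\Bigr)^2
  \leq n\alpha^{-3}+n^2\alpha^{-2}=O(n^4).
\]
The law of each $X_t$ is warm, so $\E[q(X_t)]\leq e^2\E_{\pi_x}[q^2]^{1/2}=O(n^2)$.
The expected number of moves is $\sum_{t<DT}\E[q(X_t)]/D=O(n^2T)$.
\end{proof}

\section{Proofs of the approximation guarantees}\label{sec:guarantees}

\subsection{Proof of the cubic-time bound}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the theorem for every matrix satisfying~\eqref{eq:assumption}.
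Put
\[
  m:=QR+(L+1)N=O\bigl(n\log^2n+n\eps^{-2}\log(n/\eps)\bigr),
\]
and choose $T=O(\log(n/\eps))$ so that $12mn^{3/2}e^{-T}\leq1/20$.

\emph{1. The algorithm.}
Run Phases~1 and~2, and answer their requests as follows.
Keep a private matching $S$, initially empty.
For a request with weights $x$, perform two \emph{runs} of $P_x$, each of $DT$ steps.
The first starts at $S$, and its endpoint $M$ is the answer.
The second starts at $M$, and its endpoint becomes the new $S$.
Output zero if a total rate ever exceeds $D/2$, which cannot happen at admissible weights.
Also output zero if the number of operations reaches $Cn^3\eps^{-2}\log^4(n/\eps)$, for a constant $C$ chosen below.

\emph{2. An ideal execution.}
For the analysis, change this procedure in three ways.
Remove the limit on the number of operations.
Halt after the first inaccurate round, if there is one.
After performing each run, replace its endpoint by an exact sample, whose law given everything before the run is $\pi_x$.
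We couple this sample optimally with the endpoint that it replaces.
For a run started at $M'$, the two then differ with probability $\|P_x^{DT}(M',\cdot)-\pi_x\|_{\TV}$.

The answers in the ideal execution are exact fresh samples, so Sections~\ref{sec:phase-one} and~\ref{sec:phase-two} apply to it.
There are at most $m$ requests, all at admissible weights.
The first is at $x^\circ$, and each later one is a short step from its predecessor (possibly equal to it).
With probability at least $9/10$, all rounds are accurate and the output satisfies the bounds in Lemma~\ref{lem:product}.

\emph{3. All starts are warm.}
In the ideal execution, condition on the answers and the Phase~1 frequencies obtained before the $j$th request.
These determine whether that request is made, and its weights $x$.
The two phases never see the private matching $S$.
Its conditional law is therefore $\pi_y$, where $y$ is the weight vector of the preceding request, or the point mass at $\emptyset$ if $j=1$.
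This law is warm for $\pi_x$, by Lemma~\ref{lem:admissible} or by the choice of $x^\circ$.
The second run, and the two Phase~1 trajectories that use this request if there are any, start from the answer, whose conditional law is $\pi_x$.
Hence Lemmas~\ref{lem:forget} and~\ref{lem:simulation} apply to all of them.

\emph{4. Comparing the executions.}
By Lemma~\ref{lem:forget}, the probability that some replacement changes an endpoint is at most $2m\cdot6n^{3/2}e^{-T}\leq1/20$.
By Lemma~\ref{lem:simulation}, the expected number of operations in the ideal execution is
\[
  O\bigl(mn^2T\log(nT)\bigr)=O\bigl(n^3\eps^{-2}\log^4(n/\eps)\bigr).
\]
This also covers the medians, the weight updates, and the final products.
By Markov's inequality, for large enough $C$ the ideal execution reaches the operation limit with probability at most $1/20$.
If neither event occurs and all rounds are accurate, the actual algorithm coincides with the ideal execution.
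It therefore satisfies the bounds in Lemma~\ref{lem:product} with probability at least $9/10-1/10=4/5$.
\end{proof}

\subsection{Nonnegative matrices}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
Output zero if the support of $A$ has no perfect matching.
Otherwise we scale $A$ using an assignment problem, as in~\cite{LSW00,CGVY26}.
Given real edge costs on a bipartite graph with a perfect matching, the Hungarian method finds a maximum-cost perfect matching and an optimal dual solution with $O(n^3)$ additions, subtractions, and comparisons~\cite{EK72}.
Apply it to the costs $\log A_{uv}$, representing every quantity by its exponential so that no logarithm is evaluated.
We obtain positive numbers $r_u,c_v$ such that $A_{uv}\leq r_uc_v$ for all $u,v$, with equality along a perfect matching.
The matrix $A'_{uv}:=A_{uv}/(r_uc_v)$ satisfies~\eqref{eq:assumption}, and $\per(A)=\per(A')\prod_ur_u\prod_vc_v$.
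Run the algorithm on $A'$ and rescale its output.
\end{proof}

\subsection{Finite precision}\label{sec:bits}

This subsection is not needed for the unit-cost bounds.
For a $0/1$ input, run the algorithm in floating-point arithmetic with $b=O(\log(n/\eps))$ significant bits, and truncate each uniform draw to $b$ bits.
Compare it with the exact-arithmetic algorithm on the same draws.

As long as the two have made the same random choices, they have the same estimates $\widehat h_w$.
These are multiples of $1/(32D)$ and are stored exactly, so the decisions in Phase~1 agree.
Each weight is a product of polynomially many factors.
The rates, the thresholds with which the draws are compared, and the output are computed from the weights by formulas of polynomial size.
These use only sums, products, and quotients of nonnegative numbers, apart from the difference $1-q(M)/D\geq1/2$.
Each of these quantities therefore has relative error at most $(n/\eps)^{O(1)}2^{-b}$.

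There are polynomially many draws, each with polynomially many possible thresholds.
So, for a large enough constant in $b$, with probability at least $4/5-1/20=3/4$ the exact algorithm succeeds, all choices agree, and the outputs differ by a factor in $[1-\eps/8,1+\eps/8]$.
The bounds in Lemma~\ref{lem:product} leave room for this factor.
Exponents and counters fit in $O(b)$ bits, and each operation costs $O(b^2)$ bit operations.
The total is $O(n^3\eps^{-2}\log^6(n/\eps))$.

\end{document}
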